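\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\osc{\operatorname{osc}}
\def\mcJ{\mathcal{J}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcQ{\mathcal{Q}}
\numberwithin{equation}{section}

\begin{document}
\title[$p$-energies on the Julia sets of Misiurewicz-Sierpinski maps]{Existence and uniqueness of $p$-energies with arbitrary weights on the Julia sets of Misiurewicz-Sierpinski maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Julia set of a Misiurewicz-Sierpinski map $z^n+\lambda/z^m$ carries a unique balanced $p$-energy for every $p\in(1,\infty)$. This was known for $p=2$. For arbitrary weights we show that the renormalization map has at most one eigenform, that this eigenform attracts every initial form, and that it exists if and only if the strict inequalities of Sabot's test hold. It exists for all such maps and all weights precisely when $\gcd(m,n)>1$ and $(n,m)\neq(4,2)$.
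\end{abstract}
\maketitle

\section{Introduction}
Brownian motion was constructed on the Sierpinski gasket in the 1980s \cite{BP}, and soon afterwards on nested fractals \cite{Li}. On a post-critically finite (p.c.f.) self-similar set, Kigami's theory \cite{Ki} reduces the construction to a nonlinear eigenvalue problem for a renormalization map, which depends on one weight for each cell. The main test for this problem is due to Sabot \cite{Sa} and was refined by Metz \cite{Me}. It compares two constants attached to each preserved relation, and gives no verdict when they are equal. Convergence of the iterates and uniqueness were studied by Peirone \cite{Pe1,Pe2}.

For $p\neq2$, the study of $p$-energies on fractals began with Herman, Peirone and Strichartz \cite{HPS}. Cao, Gu and Qiu \cite{CGQ} extended the existence and non-existence parts of Sabot's test to all $p$, and Kajino and Shimizu \cite{KS1} developed the potential theory. Uniqueness is harder, since the unknown now ranges over an infinite-dimensional cone. Kajino and Shimizu have announced it for p.c.f. sets under a symmetry assumption \cite[Section 3.3]{KS2}, and Yang \cite{Ya} has proved it for symmetric energies on the Sierpinski carpet. On nested fractals with equal weights, Cao, Jiao and Qiu \cite{CJQ} have shown that the renormalized iterates converge to some fixed point.

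This paper concerns the rational maps
\[R(z)=z^n+\frac{\lambda}{z^m},\qquad n\geq2,\ m\geq1,\ \lambda\neq0.\]
Put $N=m+n$. One calls $R$ a \textit{Misiurewicz-Sierpinski map} (\textit{MS map}) if its $N$ critical points in $\mathbb C\setminus\{0\}$ are strictly preperiodic and lie on the boundary of the immediate basin of $\infty$ \cite{DRS}. The Julia set $K$ is then a p.c.f. self-similar set for $N$ inverse branches $F_1,\dots,F_N$ of $R$, and its boundary $V_0$ is the forward orbit of the finite critical values. Cao, Ha{\ss}ler, Qiu, Sandine and Strichartz \cite{CHQSS} proved that $K$ carries a unique resistance form with equal weights. We treat all exponents and all weights.

Fix $p\in(1,\infty)$ and weights $r=(r_1,\dots,r_N)\in(0,\infty)^N$. A \textit{self-similar $p$-energy} with \textit{factor} $\eta>0$ is a lower semicontinuous function $\mcE:C(K)\to[0,\infty]$ with the following properties.\smallskip

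\noindent(E1). $\mcF=\{\mcE<\infty\}$ is a dense linear subspace, and $\mcE^{1/p}$ is a seminorm on $\mcF$ that vanishes on constants.

\noindent(E2). $\osc_K(f)^p\lesssim\mcE(f)$ for $f\in\mcF$.

\noindent(E3). $\mcE(f)=\eta\sum_{i=1}^Nr_i^{-1}\mcE(f\circ F_i)$ for $f\in C(K)$.\smallskip

\noindent It is \textit{balanced} if all $r_i=1$.

\begin{thm}\label{thm1}
For every MS map and every $p\in(1,\infty)$ there is exactly one balanced $p$-energy on $K$, up to a constant multiple. Its factor satisfies $\eta>1$.
\end{thm}

Write $l(X)$ for the real functions on $X$, and $V_1=\bigcup_iF_iV_0$. A \textit{form} is a function $A$ on $l(V_0)$ such that $A^{1/p}$ is a seminorm whose kernel consists of the constants. The \textit{renormalization map} is
\[TA(f)=\min\Big\{\sum_{i=1}^Nr_i^{-1}A(g\circ F_i):g\in l(V_1),\ g|_{V_0}=f\Big\},\]
and an \textit{eigenform} is a form $E$ with $TE=\eta^{-1}E$ for some $\eta>0$. To each non-trivial preserved relation $\mcJ$ on $V_0$ we attach two growth rates of resistances: $\sigma_\mcJ$ within the classes of $\mcJ$, and $\tau_\mcJ$ between them (Definition \ref{defconst}). Their reciprocals play the roles of Sabot's constants.

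\begin{thm}\label{thm2}
Let $R$ be an MS map, $p\in(1,\infty)$ and $r\in(0,\infty)^N$.

(a). If $TE=\eta^{-1}E$, then $\eta^kT^kA$ converges to a positive multiple of $E$ for every form $A$. In particular, there is at most one eigenform up to a constant multiple.

(b). An eigenform exists if and only if $\tau_\mcJ<\sigma_\mcJ$ for every non-trivial preserved relation $\mcJ$. The set of weights for which this holds is open.

(c). A self-similar $p$-energy on $K$ exists if and only if there is an eigenform and $\max_ir_i<\eta$. It is unique up to a constant multiple.
\end{thm}

It is natural to ask whether the inequalities in (b) always hold. The answer depends on the arithmetic of the degrees.

\begin{thm}\label{thm3}
Let $p\in(1,\infty)$, $n\geq2$ and $m\geq1$.

(a). If $\gcd(m,n)>1$ and $(n,m)\neq(4,2)$, then every MS map $z^n+\lambda/z^m$ has an eigenform for every choice of weights. This includes all cases with $m=n$.

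(b). For every other pair $(n,m)$ there are an MS map and weights with no eigenform.
\end{thm}

We add three comments on these statements.\smallskip

1. For $p=2$, Theorem \ref{thm1} is the theorem of \cite{CHQSS}. Our uniqueness statements assume neither symmetry nor the Markov property.

2. The sufficiency in Theorem \ref{thm2} (b) is in substance the test of \cite{Sa,Me,CGQ}; we include a short proof adapted to $K$. What is new in (b) is that the critical case is always one of non-existence. The rate $\sigma_\mcJ$ is a power of a Perron root. We have no closed formula for $\tau_\mcJ$ in general.

3. The proof of uniqueness follows the extremal functions of a ratio of two forms into small cells, as in Peirone's work. It uses the strong comparison principle announced in \cite[Theorem 3.18]{KS2}, which we prove for $K$, and a refinement of the counting of flows in \cite[Lemma 3.32]{CHQSS}.\smallskip

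Section 2 collects the facts about MS maps that we use. Section 3 proves Theorems \ref{thm1} and \ref{thm2} in four parts: preliminaries, existence, uniqueness, and necessity of the criterion. Section 4 proves Theorem \ref{thm3} and contains examples.

\section{Background on Misiurewicz-Sierpinski maps}
Let $R$ be an MS map. Write $C=\{c_1,\dots,c_N\}$ for its critical points in $\mathbb C\setminus\{0\}$, with indices modulo $N$, and put $v_i=R(c_i)$ and $V_0=\bigcup_{k\geq1}R^k(C)$. For a word $w=w_1\cdots w_k$ let $F_w=F_{w_1}\circ\cdots\circ F_{w_k}$ and $r_w=r_{w_1}\cdots r_{w_k}$. The set $K_w=F_wK$ is a \textit{$k$-cell}, the points of $F_wV_0$ are its \textit{vertices}, and the cells $K_{wi}$ are its \textit{children}. Let $V_k=\bigcup_{|w|=k}F_wV_0$ and $V_*=\bigcup_kV_k$. The following facts are taken from \cite{DRS} and \cite[Section 2]{CHQSS}.\smallskip

\noindent(K1). $K=\bigcup_iK_i$ and $R\circ F_i=\mathrm{id}$. The $1$-cells form a ring: $K_i\cap K_{i+1}=\{c_i\}$, and there are no other intersections. Thus $c_i=F_i(v_i)=F_{i+1}(v_i)$.

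\noindent(K2). $V_0$ is finite, $R(V_0)\subset V_0$ and $V_0\cap C=\emptyset$. So each point of $V_0$ lies in exactly one $k$-cell, and distinct $k$-cells meet only in common vertices. The diameters of the $k$-cells tend to $0$.

\noindent(K3). The boundary $\beta$ of the immediate basin of $\infty$ is a Jordan curve. The B\"ottcher coordinate identifies it with the circle $\mathbb R/N\mathbb Z$ of length $N$, so that for some $\gamma\in(0,1)$
\[R(x)=nx,\qquad c_i=\gamma+i,\qquad K_i\cap\beta=[c_{i-1},c_i].\]

We always use this coordinate on $\beta$. The angle $\theta_\lambda$ of \cite{CHQSS} is $\gamma/N$. Since $v_i-v_{i-1}=n$,
\begin{equation}\label{eqsplit}
v_{i-1}\text{ and }v_i\text{ lie in different $1$-cells.}
\end{equation}

The rotation by $\omega=e^{2\pi i/N}$ satisfies $R(\omega z)=\omega^nR(z)$. It permutes the $1$-cells cyclically and acts on $\beta$ as $x\mapsto x+1$. It need not preserve $V_0$, but it preserves $\tilde V_0=V_0+\mathbb Z$, which also satisfies (K2).

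\section{Existence and uniqueness of self-similar $p$-energies}
Replacing $r$ by $r/\eta$ replaces $T$ by $\eta T$. We use this freely to assume $\eta=1$. Put $q=p/(p-1)$ and $\rho_i=r_i^{1/(p-1)}$.

\subsection{Forms and preserved relations}
The \textit{trace} of a functional on a subset is its infimum over all extensions of a function on that subset. For a form $A$, let
\[A^{(k)}(g)=\sum_{|w|=k}r_w^{-1}A(g\circ F_w),\qquad g\in l(V_k).\]
Then $T^kA$ is the trace of $A^{(k)}$ on $V_0$. The map $T$ is order preserving, positively homogeneous and superadditive. Any two forms are comparable, and order intervals of forms are compact under pointwise convergence. If forms $A_j$ converge to a form $A$, then $A_j/A\to1$ uniformly on non-constant functions. Hence $T$ is continuous.

A \textit{network} is a functional $\sum_{x,y\in X}a_{xy}|g(x)-g(y)|^p$, with $X\supset V_0$ finite and $a_{xy}\geq0$. As in \cite{CGQ}, let $\mcQ$ be the set of forms that are limits of traces of networks. It is closed under $T$, positive linear combinations, and limits that are forms. The \textit{resistance}
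\[\Omega_A(x,y)=\sup_f\frac{|f(x)-f(y)|^p}{A(f)}\]
is the $p$-th power of a metric. We write $\Omega_-(A)$ and $\Omega_+(A)$ for its least and greatest values over $x\neq y$. The next lemma is known \cite{CGQ,KS1}.

\begin{lemma}\label{lemQ}
Every $A\in\mcQ$ is $C^1$ and strictly convex modulo constants, and
\begin{equation}\label{eqsub}
A(f\vee g)+A(f\wedge g)\leq A(f)+A(g).
\end{equation}
Moreover, with constants depending only on $p$ and $\#V_0$,
\begin{equation}\label{eqcomp}
A(f)\asymp\sum_{x\neq y}\Omega_A(x,y)^{-1}|f(x)-f(y)|^p.
\end{equation}
\end{lemma}
\begin{proof}
Write $\|\cdot\|=A^{1/p}$, $s=p\wedge q$ and $t=p\vee q$. Networks satisfy \eqref{eqsub} and Clarkson's inequality
\[\|f+g\|^t+\|f-g\|^t\leq2(\|f\|^s+\|g\|^s)^{t-1}.\]
Both inequalities pass to traces and to limits, and the second gives strict convexity and differentiability.

The lower bound in \eqref{eqcomp} is immediate. For the upper bound, \eqref{eqsub} provides $g_{xy}:V_0\to[0,1]$ with $g_{xy}(x)=1$, $g_{xy}(y)=0$ and $A(g_{xy})=\Omega_A(x,y)^{-1}$. Since $1_U=\max_{x\in U}\min_{y\notin U}g_{xy}$, we get $A(1_U)\leq\sum_{x\in U,y\notin U}\Omega_A(x,y)^{-1}$. Now use $\|f\|\leq\int\|1_{\{f>a\}}\|\,da$.
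\end{proof}

The passage between $V_0$ and $K$ is also standard; compare \cite[Chapter 3]{Ki} and \cite[Section 5]{CGQ}.

\begin{proposition}\label{propK}
If $\mcE$ is a self-similar $p$-energy with factor $\eta$, then its trace $E$ on $V_0$ satisfies $TE=\eta^{-1}E$, we have $\max_ir_i<\eta$, and
\begin{equation}\label{eqlim}
\mcE(f)=\lim_{k\to\infty}\eta^kE^{(k)}(f|_{V_k}),\qquad f\in C(K).
\end{equation}
Conversely, if $E$ is an eigenform and $\max_ir_i<\eta$, then \eqref{eqlim} defines a self-similar $p$-energy.
\end{proposition}
\begin{proof}
Assume $\eta=1$. By (E1) and (E2), $E$ is a form. Continuous functions on the $k$-cells that agree at common vertices can be glued, so by (E3) the trace of $\mcE$ on $V_k$ is $E^{(k)}$. Hence $TE=E$ and $E^{(k)}(f)\leq\mcE(f)$.

Given $f\in C(K)$, choose $f_k$ equal to $f$ on $V_k$ with $\mcE(f_k\circ F_w)\leq(1+\frac1k)E(f\circ F_w)$ for $|w|=k$. By (E2), $\osc_{K_w}f_k\lesssim\osc_{K_w}f$, so $f_k\to f$ uniformly. Lower semicontinuity gives \eqref{eqlim}.

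Suppose $r_i\geq1$, and let $z$ be the fixed point of $F_i$. For large $k$ there is $g_1\in\mcF$ equal to $1$ on $F_i^kK$ and to $0$ on $V_0\setminus\{z\}$. Let $g_{l+1}$ equal $1+g_l\circ F_i^{-k}$ on $F_i^kK$ and $g_1$ elsewhere. Then $g_l$ is continuous, $\mcE(g_l)\leq l\,\mcE(g_1)$ and $\osc_Kg_l\geq l$. This contradicts (E2).

Conversely, the sequence in \eqref{eqlim} is non-decreasing, so its limit is lower semicontinuous, and it satisfies (E3). We have $\osc_{F_wV_1}(f)^p\lesssim r_w\mcE(f)$, and summing a geometric series gives
\[\osc_{K_w\cap V_*}(f)^p\lesssim r_w\mcE(f).\]
This proves (E2). It also shows that extending a function on $V_k$ by successive minimizers produces an element of $\mcF$. Such interpolants of $f\in C(K)$ converge to $f$ as above, so $\mcF$ is dense.
\end{proof}

For an equivalence relation $\mcJ$ on $V_0$, let $\mcJ^{(k)}$ be the equivalence relation on $V_k$ generated by the pairs $(F_wx,F_wy)$ with $x\mcJ y$ and $|w|=k$. Following Sabot, $\mcJ$ is \textit{preserved} if $\mcJ^{(1)}$ restricts to $\mcJ$ on $V_0$. Then so does every $\mcJ^{(k)}$ \cite[Lemma 3.11]{CHQSS}. The relation is \textit{non-trivial} if it is neither equality nor the full relation. We write $\sim$ for the restriction of $\mcJ^{(1)}$ to $V_0\cup C\subset\beta$. The following lemma is essentially contained in \cite[Lemmas 3.11--3.13]{CHQSS}.

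\begin{lemma}\label{lemJ}
Let $\mcJ$ be preserved.

(a). If $x\sim y$, then $Rx\sim Ry$. In particular, $c_{i-1}\sim c_i$ if and only if $v_{i-1}\sim v_i$.

(b). If $x\sim y$, then one of the two arcs of $\beta$ from $x$ to $y$ has all its critical points in the class of $x$.

(c). A class that contains $C$ contains $V_0$.
\end{lemma}
\begin{proof}
The map $R$ sends each generating pair of $\mcJ^{(1)}$ into $\mcJ$, which gives (a). A path of generating pairs can change cells only at critical points, which gives (b). If a class $I$ contains $C$, then the $v_i$ are all equivalent by (a), and they lie in $I$ by (b) and \eqref{eqsplit}. So $R(I)\subset I$ by (a), and (c) follows.
\end{proof}

Let $\mcJ$ be non-trivial and preserved. A \textit{pair} will mean a set $e=\{x,y\}\subset V_0$ with $x\mcJ y$ and $x\neq y$. By Lemma \ref{lemJ}, exactly one of the two arcs from $x$ to $y$ is as in (b). Its critical points divide it into arcs $[z_{j-1},z_j]\subset K_{i_j}$, where $z_0=x$ and the indices $i_j$ are distinct. We call this the \textit{chain} of $e$. Each $e_j=\{Rz_{j-1},Rz_j\}$ is again a pair. Define a non-negative matrix $M$, acting on functions of pairs, by
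\[M\varphi(e)=\sum_j\rho_{i_j}\varphi(e_j).\]
Finally, put
\[D(f)=\sum_{\{x,y\}\subset V_0}|f(x)-f(y)|^p,\qquad D_\mcJ(f)=\sum_{\text{pairs }\{x,y\}}|f(x)-f(y)|^p.\]

\begin{definition}\label{defconst}
Let $\ell_k=M^k1$ and $a_k=\min_e\ell_k(e)^{p-1}$. Let $b_k$ be the supremum of $\osc_{V_0}(g)^p/D^{(k)}(g)$ over the non-constant $g\in l(V_k)$ that are constant on each class of $\mcJ^{(k)}$. We set
\[\sigma_\mcJ=\lim_{k\to\infty}a_k^{1/k},\qquad\tau_\mcJ=\liminf_{k\to\infty}b_k^{1/k}.\]
\end{definition}

The limit exists because $a_k$ is supermultiplicative. It is the $(p-1)$-th power of the least Perron root among the closed irreducible blocks of $M$. If $t^{-1}r\leq r'\leq tr$, then passing from $r$ to $r'$ changes $a_k$ and $b_k$ by a factor of at most $t^k$. So $\sigma_\mcJ$ and $\tau_\mcJ$ are continuous in $r$. Both are homogeneous of degree one.

\subsection{Proof of existence}
Fix $A\in\mcQ$, and put $A_j=T^jA$ and $\delta_j=\Omega_-(A_j)/\Omega_+(A_j)$. Since $TA\asymp A$, we have $A_{j+1}\asymp A_j$ and $\delta_{j+1}\asymp\delta_j$, uniformly in $j$. The first lemma is the averaging argument of Kusuoka and Zhou \cite{KZ}, as used in \cite[Theorem 4.2]{CGQ}.

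\begin{lemma}\label{lemKZ}
If $\inf_j\delta_j>0$, or if $T$ has an eigenform, then $T$ has an eigenform in $\mcQ$.
\end{lemma}
\begin{proof}
In the first case \eqref{eqcomp} gives $A_j\asymp\mu_jA$ for some numbers $\mu_j$. Then $\mu_{j+k}\asymp\mu_j\mu_k$, and Fekete's lemma gives $\mu_j\asymp\eta^{-j}$ for some $\eta$. In the second case $A_j\asymp\eta^{-j}A$ by comparison with the eigenform. So we may assume $A_j\asymp A$.

By superadditivity, a limit point $\bar A$ of the averages $\frac1k\sum_{j<k}A_j$ satisfies $T\bar A\geq\bar A$. The sequence $T^j\bar A$ is then non-decreasing and bounded, and its limit is a fixed point in $\mcQ$.
\end{proof}

\begin{lemma}\label{lemtest}
Let $\mcJ$ be non-trivial and preserved. For every $k$,
\[\liminf_{\varepsilon\to0}\Omega_-\big(T^k(D_\mcJ+\varepsilon D)\big)\geq\frac{a_k}{\#V_0},\qquad\limsup_{L\to\infty}\Omega_+\big(T^k(D+LD_\mcJ)\big)\leq b_k.\]
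\end{lemma}
\begin{proof}
For the second bound, take minimizers on $V_k$ with values in $[0,1]$, equal to $1$ at $x$ and to $0$ at $y$. If their energies stay bounded as $L\to\infty$, any limit is constant on the classes of $\mcJ^{(k)}$ and is a competitor for $b_k$.

For the first bound, if $x,y$ are not equivalent, the indicator of the $\mcJ^{(k)}$-class of $x$ shows that their resistance tends to infinity. For a pair $e=\{x,y\}$ it suffices to find $g\in l(V_k)$ with
\[g(x)-g(y)=\ell_k(e),\qquad D_\mcJ^{(k)}(g)\leq\#V_0\cdot\ell_k(e).\]
For $k=0$ take $g=1_x$. Given such functions $g_j\in l(V_k)$ for the pairs $e_j$, let $g\circ F_{i_j}$ be $\rho_{i_j}g_j$ plus a constant, and let $g$ be constant on the other cells. By Lemma \ref{lemJ} there is $l$ with $v_{l-1}\not\sim v_l$. Choose the constants so that the values match at every critical point except $c_l$. Then add to $g\circ F_l$ a multiple of the indicator of the $\mcJ^{(k)}$-class of $v_l$, so that they also match at $c_l$. This changes neither the value at $c_{l-1}$ nor any difference between equivalent points. Since $r_i^{-1}\rho_i^p=\rho_i$, the function $g$ has the required properties at level $k+1$.
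\end{proof}

\begin{lemma}\label{lemdeg}
Suppose $\delta_j\to0$ along a sequence of indices. Pass to a subsequence along which each ratio $\Omega_{A_j}(x,y)/\Omega_-(A_j)$ converges in $[0,\infty]$, and write $x\mcJ y$ if the limit is finite.

(a). $\mcJ$ is a non-trivial preserved relation.

(b). Along the subsequence, $\liminf_j\delta_{j+k}/\delta_j\geq\kappa\,a_k/b_k$ for every $k$, where $\kappa>0$ depends only on $p$ and $\#V_0$.
\end{lemma}
\begin{proof}
By the triangle inequality $\mcJ$ is an equivalence relation, and it is non-trivial because $\delta_j\to0$. Put $B_j=\Omega_-(A_j)A_j$. By \eqref{eqcomp} there are $\varepsilon_j\to0$ and $L_j\to\infty$ with
\begin{equation}\label{eqtwo}
B_j\lesssim D_\mcJ+\varepsilon_jD,\qquad\Omega_+(A_j)A_j\gtrsim D+L_jD_\mcJ,
\end{equation}
where the constants depend only on $p$ and $\#V_0$. Also $B_j\geq\kappa'D_\mcJ$ for some $\kappa'>0$ independent of $j$.

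Let $x,y\in V_0$. If $x\mcJ^{(1)}y$, the last inequality shows that $\Omega_{TB_j}(x,y)$ is bounded. Otherwise the indicator of the $\mcJ^{(1)}$-class of $x$ shows that it tends to infinity. Since $TB_j\asymp B_j$, this proves (a). For (b), apply $T^k$ to \eqref{eqtwo} and use Lemma \ref{lemtest}.
\end{proof}

\begin{proposition}\label{propsuff}
If $\tau_\mcJ<\sigma_\mcJ$ for every non-trivial preserved relation $\mcJ$, then $T$ has an eigenform.
\end{proposition}
\begin{proof}
There are finitely many relations. Choose $k_0$ so that each non-trivial preserved one has $\kappa a_k/b_k>1$ for some $1\leq k\leq k_0$. By Lemma \ref{lemdeg} there is $\delta_*>0$ such that, whenever $\delta_j<\delta_*$, we have $\delta_{j+k}>\delta_j$ for some $1\leq k\leq k_0$. Since $\delta_{j+1}\asymp\delta_j$, it follows that $\inf_j\delta_j>0$. Apply Lemma \ref{lemKZ}.
\end{proof}

For equal weights, planarity lets us avoid any classification of preserved relations.

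\begin{proposition}\label{propbal}
If all $r_i=1$, then $T$ has an eigenform.
\end{proposition}
\begin{proof}
We work on $\tilde V_0$, where Lemmas \ref{lemJ}, \ref{lemKZ} and \ref{lemdeg} (a) hold with the same proofs. The trace on $V_0$ of an eigenform on $\tilde V_0$ is an eigenform, because the cells meet only in $C\subset V_1$.

Let $A(f)$ be the sum of $|f(x)-f(x')|^p$ over consecutive points $x,x'$ of $\tilde V_0$ on $\beta$. All $A_j$ are rotation invariant. The edges of the network $A^{(j)}$ are images of arcs of $\beta$ under the maps $F_w$. So they are drawn without crossings in the closed Jordan domain that is bounded by $\beta$ and contains $K$. If $x,z,y,z'\in\tilde V_0$ lie in this cyclic order, every path from $x$ to $y$ therefore meets every path from $z$ to $z'$. We claim that
\begin{equation}\label{eqlink}
\Omega_{A_j}(x,z)\leq2^p\max\{\Omega_{A_j}(x,y),\Omega_{A_j}(z,z')\}.
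\end{equation}
Indeed, let $g$ minimize $A^{(j)}$ subject to $g(x)=0$ and $g(z)=1$. Either the component of $x$ in $\{g<\frac12\}$ misses $y$, or the component of $z$ in $\{g\geq\frac12\}$ misses $z'$. Replacing $g$ by $\frac12$ outside that component does not increase the energy, and this gives \eqref{eqlink}.

Suppose $\inf_j\delta_j=0$, and let $\mcJ$ be the relation of Lemma \ref{lemdeg}. It is rotation invariant. If two equivalent points have distance $s\in(0,1)$ on $\beta$, their images are equivalent and have distance $\min\{ns,N-ns\}$, where $N-ns>1$. By iteration we find $x\sim x+s$ with $1\leq s\leq N/2$. If $s>1$, the points $x,\,x+1,\,x+s,\,x+s+1$ are in cyclic order, and \eqref{eqlink} gives $x\sim x+1$. If $s=1$ we have this already.

Hence all points $x+i$ are equivalent. By Lemma \ref{lemJ} (b) their class contains a critical point, and by symmetry it contains $C$. By Lemma \ref{lemJ} (c) and symmetry it contains $\tilde V_0$, a contradiction. So $\inf_j\delta_j>0$, and Lemma \ref{lemKZ} applies.
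\end{proof}

\subsection{Proof of uniqueness}
In this subsection and the next we assume that an eigenform exists. By Lemma \ref{lemKZ} we may fix $E\in\mcQ$ with $TE=E$.

Each $f\in l(V_0)$ has a unique \textit{harmonic extension} $h_f\in l(V_*)$, which minimizes every $E^{(k)}$. Put $H_wf=h_f\circ F_w|_{V_0}$. The maps $H_w$ are continuous, commute with real multiples and with adding constants, and satisfy $H_{ww'}=H_{w'}H_w$. By \eqref{eqsub} and uniqueness of minimizers, $f\leq g$ implies $h_f\leq h_g$.

The \textit{flow} of $f$ at $x\in V_0$ is
\[\partial f(x)=\frac1p\frac{d}{dt}E(f+t1_x)\Big|_{t=0}.\]
We have $\sum_x\partial f(x)=0$ and $\sum_xf(x)\partial f(x)=E(f)$. So the set $S(f)=\{\partial f\neq0\}$ has at least two points unless $f$ is constant. The function $g\mapsto E^{(k)}(g)-E(g|_{V_0})$ attains its minimum at $h_f$. Differentiating gives Kirchhoff's law: for $z\in V_k$,
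\begin{equation}\label{eqkir}
\sum_{|w|=k,\ z\in K_w}r_w^{-1}\,\partial H_wf(R^kz)=\begin{cases}\partial f(z),&z\in V_0,\\0,&z\notin V_0.\end{cases}
\end{equation}
Applying \eqref{eqsub} to $f+t1_x$ and $g$ with $t\downarrow0$ gives
\begin{equation}\label{eqmon}
f\leq g,\ f(x)=g(x)\quad\Longrightarrow\quad\partial f(x)\geq\partial g(x).
\end{equation}

\begin{lemma}\label{lemstrong}
Let $f\leq g$ and $f\neq g$. Then $h_f<h_g$ on $V_*\setminus V_0$, and $\partial f(x)>\partial g(x)$ at each $x\in V_0$ with $f(x)=g(x)$. In particular, a non-constant function has positive flow at each maximum point and negative flow at each minimum point.
\end{lemma}
\begin{proof}
Let $f\leq g$. Call $z\in V_*$ \textit{tight} if $h_f(z)=h_g(z)$ and, in case $z\in V_0$, also $\partial f(z)=\partial g(z)$. We must show that one tight point forces $f=g$.\smallskip

\noindent\textbf{Step 1.} \textit{If $f'\leq g'$, the set $Y=\{f'=g'\}$ is non-empty, and $\partial f'=\partial g'$ on $Y$, then $f'=g'$.}

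Otherwise $f'\leq f'+\varepsilon1_{V_0\setminus Y}\leq g'$ for some $\varepsilon>0$. By \eqref{eqmon} the three functions have the same flows on $Y$, and hence the same total flow on $V_0\setminus Y$. So $t\mapsto E(f'+t1_{V_0\setminus Y})$ has equal derivatives at $0$ and $\varepsilon$, contrary to strict convexity.

If a vertex $F_wy$ is tight, then $\partial H_wf(y)=\partial H_wg(y)$ by \eqref{eqkir} and \eqref{eqmon}. Step 1 therefore yields:\smallskip

\noindent$(*)$ \textit{If $K_w$ has a tight vertex, and every $x\in K_w\cap V_0$ with $f(x)=g(x)$ is tight, then $H_wf=H_wg$ and all points of $F_wV_*$ are tight.}\smallskip

\noindent\textbf{Step 2.} Choose $k$ so large that $V_k$ contains a tight point and no $k$-cell contains two points of $V_0$. The $k$-cells form a connected family. So it suffices to check the second hypothesis of $(*)$ for each $k$-cell with a tight vertex $z$.

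Let $x\in V_0\setminus\{z\}$ lie in this cell, with $f(x)=g(x)$. Let $K^j$ be the $j$-cell containing $x$, and let $j\geq k$ be the largest index with $z\in K^j$. The $N-1$ children of $K^j$ other than $K^{j+1}$ avoid $V_0$ and form a connected family, and $z$ is a vertex of one of them. By $(*)$, all their points in $V_*$ are tight. This includes the two points where they meet $K^{j+1}$, and by \eqref{eqsplit} one of these lies outside $K^{j+2}$. Repeating the argument, we get $h_f=h_g$ on $V_*\cap K^j\setminus\{x\}$. Equality also holds at $x$, so $x$ is tight by \eqref{eqkir}.
\end{proof}

Fix a periodic point $x_*$ in the forward orbit of $v_N$, and a word $u$ with $F_u(x_*)=x_*$ and $K_u\cap V_0=\{x_*\}$.

\begin{lemma}\label{lemPF}
There are $\mu>0$ and a non-constant $\phi\in l(V_0)$ with the following property. If $\partial f(x_*)\neq0$, then $\mu^{-j}H_u^j(f-f(x_*))$ converges to a non-zero multiple of $\phi$.
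\end{lemma}
\begin{proof}
By Lemma \ref{lemstrong} and Brouwer's theorem there is $\phi$ with $H_u\phi=\mu\phi$, $\phi(x_*)=0$ and $\phi>0$ elsewhere. Put $G=\mu^{-1}H_u$. By \eqref{eqkir}, $G$ multiplies the flow at $x_*$ by $\mu^{1-p}r_u$. This number is $1$, because $G\phi=\phi$ and $\partial\phi(x_*)\neq0$.

For $f$ with $f(x_*)=0$, let $b(f)=\max_{y\neq x_*}f(y)/\phi(y)$. By Lemma \ref{lemstrong}, $b(Gf)<b(f)$ unless $f=b(f)\phi$. Thus $b(G^jf)$ is non-increasing, and the same is true for $-f$. So the orbit $G^jf$ is bounded, and $b(G^jf)$ has a finite limit $b$. Any limit point $g$ of the orbit satisfies $b(Gg)=b(g)=b$, whence $g=b\phi$. Finally $b\neq0$, since $\partial g(x_*)=\partial f(x_*)$.
\end{proof}

It remains to produce a non-zero flow at $x_*$. Let $t_i=t_i(f)=r_i^{-1}\partial H_if(v_i)$ be the flow through $c_i$, and call $f$ \textit{full} if all $t_i$ are non-zero. By \eqref{eqkir},
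\begin{equation}\label{eqring}
r_i^{-1}\partial H_if=\sum_{x\in V_0\cap K_i}\partial f(x)1_{Rx}+t_i1_{v_i}-t_{i-1}1_{v_{i-1}},\qquad t_{i-1}-t_i=\sum_{x\in V_0\cap K_i}\partial f(x).
\end{equation}
The points $Rx$, $v_i$, $v_{i-1}$ appearing here are distinct.

\begin{lemma}\label{lemdipole}
If $S(f)$ consists of two points in different $1$-cells, then $f$ is full.
\end{lemma}
\begin{proof}
Let the points be $x\in K_i$ and $y\in K_j$. If $f$ is not full, then by \eqref{eqring} and symmetry we may assume that $t_j=\dots=t_{i-1}=0$ and $t_i=\dots=t_{j-1}<0$. Then $H_lf$ is constant for $l=j+1,\dots,i-1$, so $h_f(c_j)=h_f(c_{i-1})$.

For $l=i,\dots,j-1$, the only negative flow of $H_lf$ is at $v_l$. By Lemma \ref{lemstrong} this is its only minimum point. Likewise $v_{j-1}$ is the only maximum point of $H_jf$. Hence $h_f(c_{i-1})>h_f(c_i)>\dots>h_f(c_j)$, a contradiction.
\end{proof}

\begin{lemma}\label{lemfull}
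Let $f$ be non-constant. For every sufficiently large $k$ there is a word $w$ of length $k$ with $\partial H_wf(x_*)\neq0$.
\end{lemma}
\begin{proof}
Let $s\geq2$ be the least value of $\#S(g)$ among the non-constant functions $g=H_wf$, and call such a $g$ \textit{minimal} if $\#S(g)=s$. Write $s_i=\#(S(g)\cap K_i)$.\smallskip

\noindent\textbf{Step 1.} \textit{A minimal $g$ for which $S(g)$ meets at least two $1$-cells is full.}

Suppose $t_l(g)=0$. Let $K_i$ and $K_j$ be the first and last cells meeting $S(g)$ in the list $K_{l+1},\dots,K_{l+N}$. Then $t_{i-1}=t_j=0$, so \eqref{eqring} and minimality give $s\leq s_i+1$ and $s\leq s_j+1$. Since $s_i+s_j\leq s$, we get $s=2$. This contradicts Lemma \ref{lemdipole}.\smallskip

\noindent\textbf{Step 2.} \textit{Some minimal $g$ is full.}

If $g$ is minimal and not full, then $S(g)$ lies in one cell $K_i$ by Step 1, and all $t_l$ vanish. So $H_ig$ is minimal and $S(H_ig)=R(S(g))$. This cannot continue forever, because the cells shrink.\smallskip

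\noindent\textbf{Step 3.} \textit{If $g$ is minimal and full, then so is some $H_ig$.}

Choose $i$ with $s_i\leq\lfloor s/N\rfloor$. As $N\geq3$, we have $\#S(H_ig)\leq\lfloor s/3\rfloor+2\leq s$. The set $S(H_ig)$ contains $v_{i-1}$ and $v_i$, so Step 1 applies by \eqref{eqsplit}.\smallskip

Thus there are words $w$ of every large length for which $H_wf$ is full. For these, $H_{wN}f$ has non-zero flow at $v_N$. Fix $w'$ with $F_{w'}(x_*)=v_N$. By \eqref{eqkir}, $H_{wNw'}f$ has non-zero flow at $x_*$.
\end{proof}

\begin{proposition}\label{propconv}
For every form $A$, the sequence $T^jA$ converges to a positive multiple of $E$.
\end{proposition}
\begin{proof}
The minimum of $T^jA/E$ is non-decreasing in $j$ and the maximum is non-increasing. Let $0<a\leq b$ be their limits. We must show that $a=b$.

The set $\mathcal L$ of limit points of $T^jA$ is compact, and $T\mathcal L=\mathcal L$. Each $B\in\mathcal L$ has $\min B/E=a$ and $\max B/E=b$. Choose $B_0,B_1,\ldots\in\mathcal L$ with $TB_{k+1}=B_k$, and non-constant $f_\pm$ with $B_0(f_+)=bE(f_+)$ and $B_0(f_-)=aE(f_-)$. If $g$ minimizes $B_k^{(k)}$ among the extensions of $f_-$, then
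\begin{gather*}
bE(f_+)\leq B_k^{(k)}(h_{f_+})\leq bE^{(k)}(h_{f_+})=bE(f_+),\\
aE(f_-)=B_k^{(k)}(g)\geq aE^{(k)}(g)\geq aE(f_-).
\end{gather*}
Hence $g=h_{f_-}$ on $V_k$, and equality holds in each cell:
\begin{equation}\label{eqext}
B_{|w|}(H_wf_+)=bE(H_wf_+),\qquad B_{|w|}(H_wf_-)=aE(H_wf_-)\qquad\text{for all }w.
\end{equation}

By Lemma \ref{lemfull} there are words $w_\pm$ of a common length $k$ with $\partial H_{w_\pm}f_\pm(x_*)\neq0$. Apply \eqref{eqext} to the words $w_\pm u^j$, and let $j\to\infty$ along a subsequence for which $B_{k+j|u|}$ has a limit $B$. Lemma \ref{lemPF} gives $B(\phi)=bE(\phi)$ and $B(\phi)=aE(\phi)$. So $a=b$.
\end{proof}

\subsection{Necessity of the criterion}
We keep the normalization $TE=E$.

\begin{proposition}\label{propnec}
Every non-trivial preserved relation satisfies $\tau_\mcJ\leq1<\sigma_\mcJ$.
\end{proposition}
\begin{proof}
We have $b_k\leq\Omega_+(T^kD)$ and $T^kD\asymp E$, so $\tau_\mcJ\leq1$.

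For a pair $e=\{x,y\}$ put $\varphi(e)=\Omega_E(x,y)^{1/(p-1)}$. Choose $f$ with $E(f)=1$ and $f(x)-f(y)=\varphi(e)^{1/q}$. Such a function is extremal for $\Omega_E(x,y)$, and every extremal function has $S(f)=e$. Summing along the chain of $e$ and using H\"older's inequality,
\[\varphi(e)^{1/q}\leq\sum_j\varphi(e_j)^{1/q}E(H_{i_j}f)^{1/p}\leq M\varphi(e)^{1/q}\Big(\sum_jr_{i_j}^{-1}E(H_{i_j}f)\Big)^{1/p}\leq M\varphi(e)^{1/q}.\]
So $M\varphi\geq\varphi$.

Suppose that $x,y$ lie in different $1$-cells and equality holds. Then $H_{i_1}f$ is constant or extremal for $e_1$, so $S(H_{i_1}f)\subset e_1$. The chain contains only one of the two critical points of $K_{i_1}$, and the flow of $f$ through the other one therefore vanishes. This contradicts Lemma \ref{lemdipole}. Thus $M\varphi(e)>\varphi(e)$ for such pairs.

For a general pair $e$, let $k$ be the first time that $R^k(e)$ meets two $1$-cells. Then $M^k(M\varphi-\varphi)(e)$ is a positive multiple of $(M\varphi-\varphi)(R^ke)>0$. Since $M^k\varphi$ is non-decreasing in $k$, there are $k$ and $\varepsilon>0$ with $M^k\varphi\geq(1+\varepsilon)\varphi$. Hence $\sigma_\mcJ>1$.
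\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (a) follows from Lemma \ref{lemKZ} and Proposition \ref{propconv}. Part (b) follows from Propositions \ref{propsuff} and \ref{propnec} and the continuity of $\sigma_\mcJ$ and $\tau_\mcJ$. Part (c) follows from (a) and Proposition \ref{propK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{propbal} and Lemma \ref{lemKZ} there is $E\in\mcQ$ with $TE=\eta^{-1}E$. By Theorem \ref{thm2} (c) it remains to show that $\eta>1$. Let $k=|u|$. By Lemma \ref{lemstrong}, the indicator of $x_*$ in $V_k$ is not the harmonic extension of $1_{x_*}\in l(V_0)$. Hence $\eta^{-k}E(1_{x_*})<E^{(k)}(1_{x_*})=E(1_{x_*})$.
\end{proof}

\noindent\textbf{Remark.} By Lemma \ref{lemKZ} and uniqueness, every eigenform lies in $\mcQ$. So the energies in Theorems \ref{thm1} and \ref{thm2} automatically have the Markov property, and they are quadratic when $p=2$.

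\section{Dependence on the degrees}
We now prove Theorem \ref{thm3}. Put $d=\gcd(m,n)$.

\subsection{Degrees with a common factor}
Theorem \ref{thm3} (a) follows from Proposition \ref{propsuff} and the next result. No symmetry of the relation is assumed. Case 1 of the proof follows the idea of \cite[Lemma 3.16]{CHQSS}.

\begin{proposition}\label{propgcd}
If $d>1$ and $(n,m)\neq(4,2)$, there is no non-trivial preserved relation.
\end{proposition}
\begin{proof}
Suppose $\mcJ$ is one. By Lemma \ref{lemJ}, the critical points in a class of $\sim$ are consecutive and do not exhaust $C$. Let $L+1$ be their greatest number. By Lemma \ref{lemJ} (b), every class lies in an open arc of length at most $L+2$.\smallskip

\textit{Case 1: $L=0$.} Call an arc \textit{short} if it lies in one $1$-cell and its endpoints are distinct equivalent points of $V_0\cup C$. Any two distinct equivalent points of $V_0$ bound a short arc, or a union of two short arcs that meet at a critical point. Let $s<1$ be the greatest length of a short arc.

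The image of a short arc of length $s$ is an arc of length $ns$ with equivalent endpoints. Its complement has length $N-ns>m\geq2$. So it is the image that consists of at most two short arcs, and $ns\leq2s$. Therefore $n=2$, and the image consists of two short arcs of length $s$ meeting at a critical point $c$. Applying the same reasoning to these two arcs, we find that $Rc-s$ and $Rc+s$ are critical points equivalent to $Rc$. They are distinct, contrary to $L=0$.\smallskip

\textit{Case 2: $L\geq1$.} Let $c_a\sim\dots\sim c_{a+L}$, so that $v_a\sim\dots\sim v_{a+L}$. The sequence $v_i$ runs cyclically through $N/d$ points, which are not all equivalent. So $L+1<N/d$, and $v_a,\dots,v_{a+L}$ are distinct points of $v_0+d\mathbb Z$. They lie in an open arc of length $L+2$, so $Ld<L+2$. This forces $L=1$, $d=2$ and $N\geq6$.

Every class now lies in an open arc of length $3$. The distance from $v_a$ to $v_{a+1}$ is $\min\{m,n\}$, which must therefore be $2$. Their images differ by $n^2\equiv4$ modulo $N$, so $\min\{4,N-4\}<3$ and $N=6$. By hypothesis $(n,m)=(2,4)$.

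By Lemma \ref{lemJ} (b), the two critical points $c$ and $c+1$ of the arc $[v_a,v_a+2]$ are equivalent to $v_a$. So $Rv_a$, $Rc$, $Rc+2$ and $Rv_a+4$ are equivalent. These points cut $\beta$ into arcs of length at most $2$, so they do not lie in an arc of length $3$. This is a contradiction.
\end{proof}

\subsection{Maps with a prescribed critical angle}
For Theorem \ref{thm3} (b) we need to know that suitable MS maps exist. We use two results on a postcritically finite branched covering $G$ of the sphere, with postcritical set $P$.

A \textit{multicurve} $\Gamma$ is a finite family of disjoint, non-peripheral, pairwise non-isotopic simple closed curves in the complement of $P$. Its \textit{Thurston matrix} has $(\alpha,\alpha')$-entry $\sum1/\deg(G|_\xi)$, summed over the components $\xi$ of $G^{-1}(\alpha')$ isotopic to $\alpha$.\smallskip

\noindent(T1). (Thurston; see \cite{DH}.) If $G$ has hyperbolic orbifold, and no multicurve has a matrix of spectral radius at least $1$, then $G$ is Thurston equivalent to a rational map $g$.

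\noindent(T2). (\cite[Theorem A.1]{CPT}.) If moreover $G$ is holomorphic near its critical cycles, there are homeomorphisms $\phi_k$, all homotopic rel $P$, with $\phi_k\circ G=g\circ\phi_{k+1}$. They coincide and are holomorphic on a fixed neighbourhood of the critical cycles. They converge uniformly to a map $h$ with $h\circ G=g\circ h$.\smallskip

The argument that excludes obstructions below is that of Pilgrim and Tan \cite{PT}.

\begin{proposition}\label{propreal}
Let $\gamma\in(0,1)$, and suppose that $n^J\gamma\in\mathbb Z$ for some $J\geq1$. Then there is an MS map $z^n+\lambda/z^m$ with this value of $\gamma$ in (K3).
\end{proposition}
\begin{proof}
\textbf{Step 1: a model.} Let $\Pi$ be the polygon with vertices $\zeta_l=e^{2\pi i(\gamma+l)/N}$. Put $f(z)=z^n$ for $|z|\geq1$. Extend $f$ to each of the $N$ circular segments between $\Pi$ and the unit circle as a homeomorphism onto the closed unit disk, keeping $f(\omega z)=\omega^nf(z)$. On $\Pi$ put $f(tz)=f(z)/t$ for $z\in\partial\Pi$ and $0\leq t\leq1$.

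The formula $G(z^N)=f(z)^N$ defines a branched covering of degree $N$, equal to $w^n$ for $|w|\geq1$. It has poles of orders $m$ and $n$ at $0$ and $\infty$, and a single zero, of order $N$. Its only other critical point is the simple one $w_0=e^{2\pi i\gamma}$. Put $w_j=G^j(w_0)$, and take $J$ minimal with $w_J=1$. Then $P=\{0,\infty,w_1,\dots,w_J\}$. The orbifold has Euler characteristic $1/N-J/2<0$, so it is hyperbolic.

The ray $\ell=[1,\infty]$ is mapped homeomorphically onto itself. Let $X$ be the union of the segment $[0,w_0]$ and the radial rays from $w_0,\dots,w_{J-1}$ to $\infty$. It is connected, contains $P\setminus\{1\}$, lies in $G^{-J}(\ell)$, and meets $\ell$ only at $\infty$. So every non-peripheral curve meets $G^{-J}(\ell)\setminus\ell$.\smallskip

\noindent\textbf{Step 2: there is no obstruction.} Suppose that the matrix of $\Gamma$ has spectral radius at least $1$. We may assume that it is irreducible, and that each curve of $\Gamma$ meets $\ell$ minimally in its isotopy class. Let $\nu=\#(\Gamma\cap\ell)$. If $\nu=0$, some component of $G^{-J}(\Gamma)$ is non-peripheral and misses $G^{-J}(\ell)$, which is impossible.

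So $\nu>0$. The lifts of a curve that misses $\ell$ also miss $\ell$. By irreducibility, every curve of $\Gamma$ therefore meets $\ell$. Each of these curves is isotopic to at least one component of $G^{-1}(\Gamma)$, and $G^{-1}(\Gamma)$ meets $\ell$ in exactly $\nu$ points. By minimality, each is isotopic to exactly one component. The matrix is thus a cyclic permutation matrix weighted by reciprocals of degrees, and all these degrees must be $1$.

Consequently $G^J$ maps some multicurve isotopic to $\Gamma$ bijectively onto $\Gamma$. This multicurve meets $G^{-J}(\ell)$ in exactly $\nu$ points, and at least $\nu$ of them are on $\ell$. So it misses $G^{-J}(\ell)\setminus\ell$, which is again impossible.\smallskip

\noindent\textbf{Step 3: the rational map.} Take $g$ and $h$ from (T1) and (T2), normalized so that $h(0)=0$ and $h(w)/w\to1$ at $\infty$. The zeros and poles of $g$ show that $g(w)=w^{-m}(w+\lambda)^N$ for some $\lambda\neq0$. That is, $g(z^N)=R(z)^N$ with $R(z)=z^n+\lambda/z^m$.

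On compact subsets of $\{1<|w|\leq\infty\}$ the maps $\phi_k$ are eventually holomorphic and independent of $k$, so $h$ is conformal there. The image of the unit circle under $h$ is bounded and forward invariant. Hence $\Psi(z)=h(z^N)^{1/N}$ is the inverse B\"ottcher map of the immediate basin of $\infty$ for $R$, and it is continuous up to the circle.

For $k\geq1$, the point $\phi_k(w_0)$ is the remaining critical point of $g$, and it is strictly preperiodic. So it equals $h(w_0)$, and the points $\Psi(\zeta_l)$ are the critical points of $R$ in $\mathbb C\setminus\{0\}$. They are strictly preperiodic and lie on the boundary of the basin at the required angles.
\end{proof}

\subsection{Examples}
The first two examples prove Theorem \ref{thm3} (b). Indices of cells are taken modulo $N$.

\begin{example}[Coprime degrees]
Let $d=1$. Take the MS map with $\gamma=N/n^J$, where $n^J>N$. The cell $K_0$ contains the fixed point $0\in\beta$, and $R^J(c_0)=0$. For $l\not\equiv0$ and $j\geq J$ we have $R^j(c_l)=n^jl\not\equiv0$.

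Let $I$ be the set of points of $V_0$ whose orbit avoids $0$. It contains every $v_l$ except $v_0$, and a point $x\in V_0$ lies in $I$ if and only if $Rx$ does. Let $\mcJ$ have the class $I$, with all other classes singletons. The sets $F_iI$ are joined through the points $c_l$, $l\not\equiv0$, into one class of $\mcJ^{(1)}$, and the other classes are singletons. So $\mcJ$ is non-trivial and preserved.

Expand $\ell_k(e)$ as a sum of at most $N^k$ terms $r_w^{1/(p-1)}$, by following chains $k$ times. No chain passes through $c_0$. Hence, if the chain of $e$ uses $K_0$, the resulting pair consists of images of points of $e\cap K_0$, and possibly $v_{-1}$. But $v_{-1}=n(\gamma-1)$ lies outside $K_0\cap\beta=[\gamma-1,\gamma]$. So $s$ consecutive letters $0$ in $w$ require a point of $I$ in $F_0^sK$. Since $0\notin I$, this is impossible for some fixed $s$.

Now take $r_0=t\geq1$ and all other weights equal to $1$. The preceding paragraph gives $\sigma_\mcJ\leq N^{p-1}t^{1-1/s}$. The indicator of $0$ in $V_k$ gives $b_k\geq t^k/\#V_0$, so $\tau_\mcJ\geq t$. By Theorem \ref{thm2} (b), there is no eigenform when $t\geq N^{s(p-1)}$.
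\end{example}

\begin{example}[The hexagasket]
Take $(n,m)=(4,2)$ and $\gamma=\frac12$; for the identification with the hexagasket see \cite{ERS}. Here $v_i=4i+2$, and $V_0=\{0,2,4\}$ consists of fixed points. All three non-trivial relations on $V_0$ are preserved.

Consider the relation with classes $\{0,2\}$ and $\{4\}$. The chain of $\{0,2\}$ uses $K_0$, $K_1$ and $K_2$, each time with the pair $\{0,2\}$. So $\sigma_\mcJ=(\rho_0+\rho_1+\rho_2)^{p-1}$. After the classes are shorted, the network between them consists of $K_4$ in series with two parallel branches, $K_3\cup K_2$ and $K_5\cup K_0$. The series and parallel laws give $\tau_\mcJ$.

By Theorem \ref{thm2} (b), an eigenform exists if and only if
\[\rho_j+\Big((\rho_{j-1}+\rho_{j-2})^{1-p}+(\rho_{j+1}+\rho_{j+2})^{1-p}\Big)^{-\frac1{p-1}}<\rho_{j+2}+\rho_{j+3}+\rho_{j+4}\qquad\text{for }j=0,2,4.\]
This fails when $r_0$ is large.
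\end{example}

\begin{example}[The Sierpinski gasket]
For coprime degrees the answer does depend on the map. Take $(n,m)=(2,1)$ and $\gamma=\frac12$. Then $V_0=\{0,1,2\}$, and $R$ fixes $0$ and exchanges $1$ and $2$. The only non-trivial preserved relation has the classes $\{1,2\}$ and $\{0\}$. The chain of $\{1,2\}$ uses all three cells, so
\[\tau_\mcJ=r_0<(\rho_0+\rho_1+\rho_2)^{p-1}=\sigma_\mcJ.\]
This map therefore has a unique eigenform for every $p$ and every choice of weights.
\end{example}

\end{document}
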